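\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\ES}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\x}{\times}
\newcommand{\w}{\wedge}
\newcommand{\bu}{\bullet}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rar}{\longrightarrow}

\begin{document}

\title{A short proof that Tillmann's two infinite loop space structures agree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tillmann delooped $\Z\x B\Ga_\infty^+$ in two ways, with a cobordism category
and with an operad of surfaces. Wahl proved that the resulting spectra are
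equivalent by rectifying a homotopy coherent map between them. We give a short
proof of Wahl's theorem which needs no higher homotopies. The operad acts
strictly on the classifying space of the category of cobordisms to the circle,
and Wahl's map becomes a strict map of algebras once pairs of surfaces are
replaced by paths in this contractible space.
\end{abstract}

\section{Introduction}

Write $\Ga_{g,n}$ for the mapping class group of an oriented genus $g$ surface
with $n$ boundary circles, and $\Ga_\infty$ for the colimit of the groups
$\Ga_{g,1}$. Tillmann gave two proofs that $\Z\x B\Ga_\infty^+$ is an infinite
loop space. In \cite{T1} she identified it with $\Om B\ES$, where $\ES$ is a
cobordism category, symmetric monoidal under disjoint union. In \cite{T2} she
showed that algebras over an operad $\M$ with
$\M(k)\simeq\coprod_g B\Ga_{g,k+1}$ group complete to infinite loop spaces,
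and applied this to the algebra $\M(0)$. Her conjecture that the two
structures agree was proved by Wahl \cite{W}. The operadic construction has
since been generalized considerably \cite{BBPTY,BKR,K}, but we know of no
other proof of the comparison.

\medskip

We state the result in the notation of \cite{W}. Let $\Ga$ be the
Barratt--Eccles operad, $\Ga(k)=E\Si_k$. There is an operad map
$\pi:\M\to\Ga$. Denote the associated monads on based spaces by $M$ and $\Ga$,
and group completion by $\G$. Put
\[ I=M(*)=\M(0)=\ES(0,1), \qquad X=(I\x I)_+ . \]
The two structures are given by spectra $E$ and $F$, whose $i$th spaces
($i\ge1$) are the realizations of
\[ E^i_p=\G\Ga(S^i\w M^pX), \qquad F^i_p=\G\Ga(S^{i-1}\w\Ga^pB\ES). \]
A pair $(a,b)\in I\x I$ determines a loop $\phi(a,b)$ in $B\ES$, which runs
from $0$ to $1$ along $a$ and returns along $b$. The based map
$\phi:X\to\Om B\ES$ and the operad map $\pi$ induce maps
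$f^i_p:E^i_p\to F^i_p$, recalled in Section \ref{map}. They commute with the
degeneracies and with all faces except the last.

\begin{thm}[Wahl {\cite[Theorem 1.1]{W}}]\label{main}
The maps $f^i_p$ can be rectified into an equivalence of spectra. More
precisely, there are maps of simplicial spectra
\[ E_\bu\xleftarrow{\ \rho\ }E'_\bu\xrightarrow{\ f'\ }F_\bu \]
with the following properties.
\begin{enumerate}
\item Each $\rho^i_p$ is a homotopy equivalence, so $\rho:E'\to E$ is an
equivalence of spectra.
\item The maps $f'_p$ and $f_p\rho_p$ are homotopic through maps of spectra
which commute with the degeneracies and with all faces except the last.
\item The realization $(f')^i:(E')^i\to F^i$ is an equivalence for all
$i\ge1$.
\end{enumerate}
\end{thm}

In particular $F$ does not have to be modified. In \cite{W} the compatibility
of $f'$ with $f$ is expressed by a strictly commutative zig-zag of
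equivalences. Properties 1 and 2 provide one, namely diagram (\ref{zigzag}).

\medskip

The difficulty is that $\phi$ is not a map of $\M$-algebras. Wahl constructs a
simplex of homotopies for each iterated last face, organizes these into a
diagram over a topological category, rectifies the diagram by the method of
Dwyer and Kan, and then rebuilds the spectra from the rectified spaces. We
replace these steps by one observation, Proposition \ref{action}: the
contractible space $C=B(\ES/1)$ is an $\M$-algebra, and the projection
$C\to B\ES$ is a map of algebras with fibre $I$. The paths in $C$ with both
ends in $I$ therefore form an algebra which is equivalent to $I\x I$ and maps
strictly to $\Om B\ES$. Using it in place of $I\x I$ gives $E'$ and $f'$.

The space $C$ and its use as a homology fibration are due to Tillmann
\cite{T1}, and its contraction is related to $\phi$ in the appendix of
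\cite{W}. What we add is the operad action, an analogue of the familiar
monoidal structure on the slice category over a commutative monoid. To prove
that $f'$ is an equivalence we adapt Tillmann's splitting of free algebras
(\cite{T2}, see also \cite[Section 5]{BBPTY}) and apply it degreewise in a bar
construction, as in \cite{T2} and \cite[Proposition 4.8]{K}. From \cite{W} we
take only the definitions. The results we quote are Harer's stability theorem,
the homology fibration theorem, and standard facts on bar constructions and
the functor $\G\Ga$.

\medskip

Section \ref{tel} collects what we need about mapping telescopes. Section
\ref{operad} treats the operad and its free algebras, and Section \ref{cob}
the category $\ES$ and the algebra $C$. Theorem \ref{main} is proved in
Section \ref{comp}.

\medskip

Spaces are compactly generated, simplicial sets are identified with their
realizations, and homology is integral. An \emph{equivalence} is a weak
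homotopy equivalence. A spectrum is a sequence of based spaces with structure
maps $S^1\w E^i\to E^{i+1}$, and maps of spectra commute strictly with these.
The simplicial spaces that we realize are proper, because the operad units are
vertices and the base points of $X$, of its replacement, and of $B\ES$ are
nondegenerate (see \cite[Appendix]{May}).

\section{Homology of telescopes}\label{tel}

A \emph{$T$-space} is a space $A$ with a self-map $T$, and products carry the
diagonal self-map. We write $A_\infty$ for the mapping telescope, so that
$H_*(A_\infty)=H_*(A)[T^{-1}]$. A map which commutes with $T$ is a
\emph{$T$-equivalence} if it induces an isomorphism on these groups. Such maps
have the two-out-of-three property.

\begin{lem}\label{formal}
The following maps of $T$-spaces are $T$-equivalences:
\begin{enumerate}
\item[(a)] disjoint unions and finite products of $T$-equivalences;
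\item[(b)] the realization of a degreewise $T$-equivalence of proper
simplicial spaces;
\item[(c)] a map of fibre bundles over a common base, with $T$ acting
fibrewise, which is a $T$-equivalence on each fibre;
\item[(d)] the quotient of an equivariant $T$-equivalence by free actions of a
finite group which commute with $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Sequential colimits are exact, and commute with sums, tensor products and Tor.
So we can invert $T$ in the K\"unneth sequence and in the spectral sequences
of a simplicial space, a fibre bundle and a regular covering, and compare.
\end{proof}

Let $\K$ be a small category enriched in simplicial sets, and $Y$ a
contravariant enriched functor from $\K$ to simplicial sets. The bar
construction $B(\K,Y)$ has $p$-simplices
\[ \coprod_{n_0,\dots,n_p}\K(n_0,n_1)_p\x\dots\x\K(n_{p-1},n_p)_p\x Y(n_p)_p \]
and projects to $B\K=B(\K,*)$. We will use the homology fibration theorem of
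McDuff and Segal \cite{MS} in its form for categories
\cite[Theorem 3.2]{T1}.

\begin{thm}\label{hfib}
Suppose that every vertex of every $\K(n,m)$ induces a homology isomorphism
$Y(m)\to Y(n)$. Then for each object $n$, the inclusion of $Y(n)$ in the
homotopy fibre of $B(\K,Y)\to B\K$ over $n$ is a homology isomorphism.
\end{thm}

\section{The surface operad}\label{operad}

This section recalls the operad $\M$, describes the stable homology of its
free algebras, and recalls the spectrum associated to an algebra.

\subsection{The operad and its algebras}

We use the model of \cite{T2}, as amended in \cite[Section 3.1]{W}. The
simplicial set $\M(k)\simeq\coprod_gB\Ga_{g,k+1}$ is the nerve of a groupoid.
Its objects are connected surfaces with one outgoing and $k$ labelled incoming
boundary circles, and its morphisms are mapping classes. The composition
$\gamma$ is given by gluing, the unit is a cylinder of length zero, and
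$\Si_k$ acts freely on the labels. The genus zero component of $I=\M(0)$ is a
single point, the disc $D$, which provides every algebra with a base point.
Recording the labels gives the map of simplicial operads $\pi:\M\to\Ga$.

From now on $T\in\M(1)$ is the torus with two boundary circles. Every
$\M$-algebra is a $T$-space, and so is $\M(k)$ by $a\mapsto\gamma(T;a)$. We
regard $\Ga$-algebras as $\M$-algebras through $\pi$. On these $T$ is the
identity, since $\Ga(1)$ is a point.

For an unbased space $Z$ we have
\[ M(Z_+)=\coprod_{k\ge0}\M(k)\x_{\Si_k}Z^k, \qquad
   \Ga(Z_+)=\coprod_{k\ge0}E\Si_k\x_{\Si_k}Z^k . \]
The base point $D$ of $M(Z_+)$ is again disjoint. In fact the complement of
$D$ in $\M$ is a suboperad, and $M(Z_+)$ is obtained by adding a base point to
the free algebra on $Z$ over this suboperad. Hence, if $A$ is an $\M$-algebra,
so is $A_+$: the structure map $M(A_+)\to A_+$ takes $D$ to the new base point
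and is the action of $A$ elsewhere. The based retraction $A_+\to A$ is a map
of algebras. This is how $X$ is regarded as an algebra.

Harer's theorem (\cite{H}, see also \cite{W2}) says the following. For an
inclusion $S\subset S'$ of compact connected oriented surfaces with non-empty
boundary, the induced map of mapping class groups is an isomorphism on $H_d$
once the genus of $S$ is large compared with $d$.

\begin{lem}\label{harer}
For any points $b_l\in\M(n_l)$, the map
$\gamma(-;b_1,\dots,b_k):\M(k)\to\M(n_1+\dots+n_k)$ is a $T$-equivalence.
\end{lem}

\begin{proof}
The map commutes with $T$, and up to homotopy we may take the $b_l$ to be
vertices. By Harer's theorem its kernel and cokernel on $H_d$ are concentrated
in bounded genus. Since $T$ raises the genus, they vanish when $T$ is
inverted.
\end{proof}

\begin{prop}\label{free}
For every space $Z$ and every map of algebras $\eps:M(Z_+)\to I$, the map
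\[ (\eps,\pi):M(Z_+)\rar I\x\Ga(Z_+) \]
is a $T$-equivalence.
\end{prop}

\begin{proof}
The $k$th summand of this map is the quotient by $\Si_k$ of
\[ \M(k)\x Z^k\rar I\x E\Si_k\x Z^k, \qquad
 (a,z)\longmapsto\big(\gamma(a;\eps z_1,\dots,\eps z_k),\,\pi a,\,z\big). \]
Over each point of $Z^k$ this is a $T$-equivalence, by Lemma \ref{harer} and
the contractibility of $E\Si_k$. Now apply parts (c), (d) and (a) of Lemma
\ref{formal}.
\end{proof}

\subsection{The spectrum of an algebra}\label{spectrum}

A $\Ga$-algebra is a monoid, with product given by the identity permutation in
$\Ga(2)$. We take $\G=\Om B$ as our model of group completion. The functors
$\Ga$ and $\G\Ga$ are continuous and preserve the point. They therefore have
assembly maps, such as $K\w\Ga Y\to\Ga(K\w Y)$, and these commute with the
natural map $\Ga Y\to\G\Ga Y$. We use the following standard facts, for
well-pointed spaces and proper simplicial spaces.
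\begin{enumerate}
\item[(G1)] The adjoint $\G\Ga Y\to\Om\G\Ga(S^1\w Y)$ of the assembly map is
an equivalence, and $\G\Ga Y$ is connected if $Y$ is \cite{BE}.
\item[(G2)] If each $Y_p$ is connected, then $|\Om Y_\bu|\to\Om|Y_\bu|$ is an
equivalence \cite[Theorem 12.3]{May}.
\item[(G3)] If $N_\bu$ is a simplicial topological monoid and $\pi_0|N_\bu|$
is a group, then $|N_\bu|\to|\G N_\bu|$ is an equivalence. (By (G2) this is
the usual equivalence $|N_\bu|\to\Om B|N_\bu|$.)
\item[(G4)] For an $\M$-algebra $A$, the iterated action
$\theta:|M^{\bu+1}A|\to A$ is an equivalence, and likewise for $\Ga$-algebras
\cite[Section 9]{May}.
\end{enumerate}

For a based space $A$ and $i,p\ge0$, put
\[ E^i_p(A)=\G\Ga(S^i\w M^pA). \]
The assembly maps for $S^1\w S^i=S^{i+1}$ make $E_p(A)$ a spectrum, and $E_p$
is a continuous functor. When $A$ is an algebra, $E_\bu(A)$ is a simplicial
spectrum, with the faces and degeneracies of a bar construction. The zeroth
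face comes from
\[ \Ga(S^i\w MY)\xrightarrow{\ \pi\ }\Ga(S^i\w\Ga Y)\rar\Ga\Ga(S^i\w Y)
   \rar\Ga(S^i\w Y). \]
The inner faces and the degeneracies come from the product and unit of $M$.
Only the last face uses the action on $A$. By definition $E_\bu=E_\bu(X)$.

By (G1) and (G2), the realizations $E^i(A)$, $i\ge0$, form an $\Om$-spectrum
and are connected for $i\ge1$.

\section{The cobordism category and its slice}\label{cob}

Here we recall $\ES$ and the spectrum $F$, and then construct the action of
$\M$ on the classifying space of the slice category $\ES/1$.

\medskip

As in \cite[Section 4]{W}, the simplicial category $\ES$ has objects
$0,1,2,\dots$, and a morphism $n\to m$ consists of $m$ connected surfaces with
$n$ labelled incoming circles in all:
\[ \ES(n,m)=\coprod_{\alpha:\{1,\dots,n\}\to\{1,\dots,m\}}\ \prod_{l=1}^m
   \M(|\alpha^{-1}(l)|). \]
Composition is induced by $\gamma$. Disjoint union $\sqcup$ makes the category
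$\ES_p$ of $p$-simplices strict symmetric monoidal. For $\s\in\Si_k$ we write
\[ \s_*:n_1\sqcup\dots\sqcup n_k\rar
   n_{\s^{-1}(1)}\sqcup\dots\sqcup n_{\s^{-1}(k)} \]
for the symmetry. These maps are natural and satisfy
\[ (\s\tau)_*=\s_*\tau_*, \qquad
 \gamma(\s;\tau_1,\dots,\tau_k)_*=
 \s_*\circ(\tau_{1*}\sqcup\dots\sqcup\tau_{k*}). \]
The operad $\M$ is the endomorphism operad of the object $1$. That is,
$\M(k)=\ES(k,1)$, with $a\tau=a\circ\tau_*$ and
$\gamma(a;b_1,\dots,b_k)=a\circ(b_1\sqcup\dots\sqcup b_k)$.

A $p$-simplex of $B\ES$ is a string
$x=(n_0\xrightarrow{x_1}\cdots\xrightarrow{x_p}n_p)$ in $\ES_p$. The space
$B\ES$ is connected and based at $0$, and disjoint union makes it a
$\Ga$-algebra in the usual way: a $p$-simplex $(\s_0,\dots,\s_p)$ of $E\Si_k$
takes strings $x^1,\dots,x^k$ to the string with $j$th arrow
\begin{equation}\label{gam}
 y_j=(\s_j)_*\circ(x^1_j\sqcup\dots\sqcup x^k_j)\circ(\s_{j-1})_*^{-1}.
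\end{equation}
The simplicial spectrum $F^i_\bu=\G\Ga(S^{i-1}\w\Ga^\bu B\ES)$, $i\ge1$, is
defined as in Section \ref{spectrum}, with $\Ga$ in place of $M$. By (G1) and
(G2), its realization is an $\Om$-spectrum of connected spaces.

\medskip

Let $C=B(\ES,\ES(-,1))$, with projection $q:C\to B\ES$. A $p$-simplex of $C$
is a string of $p$ arrows in the slice category $\ES_p/1$. We write it as
$(x,u)$, where $x$ is as above and the morphisms $u_j:n_j\to1$ of $\ES_p$
satisfy $u_jx_j=u_{j-1}$. The fibre $q^{-1}(0)$ is $\ES(0,1)=I$.

The identity of $1$ is a terminal object of each $\ES_p/1$. The maps to it
give a contraction $c_t:C\to C$, with $c_0=\id$ and $c_1$ constant. For
$a\in I$, the path $t\mapsto qc_t(a)$ is the path from $0$ to $1$ in $B\ES$
defined by the morphism $a$.

\begin{prop}\label{action}
The space $C$ is an $\M$-algebra in such a way that the inclusion $I\to C$ and
the projection $q:C\to B\ES$ are maps of algebras. The torus acts by
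$T(x,u)=(x,T\circ u)$.
\end{prop}

\begin{proof}
Let $a$ be a $p$-simplex of $\M(k)$, with $\pi(a)=(\s_0,\dots,\s_p)$. Define
$a\big((x^1,u^1),\dots,(x^k,u^k)\big)=(y,v)$, where $y$ is given by
(\ref{gam}) and
\begin{equation}\label{act}
 v_j=a\circ(u^1_j\sqcup\dots\sqcup u^k_j)\circ(\s_j)_*^{-1}.
\end{equation}
Then $v_jy_j=v_{j-1}$, so $(y,v)$ is a $p$-simplex of $C$. A simplicial
operator acts by reindexing in $j$ and applying a strict symmetric monoidal
functor $\ES_p\to\ES_{p'}$, so it respects the definition.

The axioms of an action hold for $y$, because $B\ES$ is a $\Ga$-algebra and
$\pi$ is an operad map. To check them for $v$, fix $j$ and drop it from the
notation. The unit of $\M$ acts as the identity. For $\tau\in\Si_k$, the $j$th
vertex of $\pi(a\tau)$ is $\s\tau$, and naturality of $\tau_*$ gives
equivariance:
\[ (a\circ\tau_*)\circ\Big(\bigsqcup_l u^l\Big)\circ(\s\tau)_*^{-1}
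   =a\circ\Big(\bigsqcup_l u^{\tau^{-1}(l)}\Big)\circ\s_*^{-1}. \]
Next let $b_1,\dots,b_k$ be $p$-simplices of $\M$, and let $\tau_l$ be the
$j$th vertex of $\pi(b_l)$. The $j$th vertex of
$\pi\gamma(a;b_1,\dots,b_k)$ is $\gamma(\s;\tau_1,\dots,\tau_k)$, and
functoriality of $\sqcup$ gives associativity:
\begin{multline*}
 a\circ\bigsqcup_l\Big(b_l\circ\Big(\bigsqcup_m u^{lm}\Big)
      \circ\tau_{l*}^{-1}\Big)\circ\s_*^{-1}\\
 =\gamma(a;b_1,\dots,b_k)\circ\Big(\bigsqcup_{l,m}u^{lm}\Big)
      \circ\gamma(\s;\tau_1,\dots,\tau_k)_*^{-1}.
\end{multline*}
The projection $q$ is a map of algebras by construction. On $I$ the symmetries
are the identity of $0$, so (\ref{act}) is operad composition. The formula for
$T$ is the case $k=1$.
\end{proof}

Let $\hat q:\hat C\to B\ES$ be the mapping path fibration of $q$, and let
$\hat I=\hat q^{-1}(0)$ be the homotopy fibre. Since $qT=q$, both are
$T$-spaces, containing $C$ and $I$ respectively. The next argument is
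Tillmann's \cite{T1}.

\begin{prop}\label{fibre}
The inclusion $I\to\hat I$ is a $T$-equivalence.
\end{prop}

\begin{proof}
Let $Y(n)=\ES(n,1)_\infty$. By the formula for $T$ we have
$C_\infty=B(\ES,Y)$, and $I_\infty\to\hat I_\infty$ is the inclusion of $Y(0)$
in the homotopy fibre of $C_\infty\to B\ES$. Every vertex of $\ES(n,m)$ is a
permutation followed by a disjoint union of operations of $\M$. So Lemma
\ref{harer} shows that Theorem \ref{hfib} applies.
\end{proof}

\section{Comparison of the two spectra}\label{comp}

We recall the maps $f^i_p$ in \ref{map}. In \ref{rect} we construct $E'$,
$\rho$ and $f'$ and prove parts 1 and 2 of Theorem \ref{main}. Part 3 is
proved in \ref{equiv}.

\subsection{Wahl's map}\label{map}

Give $\Om B\ES$ the pointwise $\Ga$-algebra structure. The map $\pi$, assembly
and evaluation define
\[ S^1\w M^p\Om B\ES\rar S^1\w\Ga^p\Om B\ES\rar\Ga^p(S^1\w\Om B\ES)
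   \rar\Ga^pB\ES. \]
Applying $\G\Ga(S^{i-1}\w-)$, with $S^i=S^{i-1}\w S^1$, we obtain maps
\[ \kappa^i_p:E^i_p(\Om B\ES)\rar F^i_p \qquad (i\ge1). \]
They form a map of simplicial spectra. Indeed, they commute with the structure
maps by naturality of assembly. They commute with the last face because the
action on loops is pointwise. They commute with the other faces and the
degeneracies because $\pi$ is a map of monads, and assembly is associative and
compatible with the product and unit of $\Ga$.

The maps of \cite[Section 5.1]{W} are given by the same three steps, with the
adjoint $S^1\w X\to B\ES$ of $\phi$ in place of evaluation. By naturality,
\[ f_p=\kappa_p\circ E_p(\phi). \]

\subsection{Rectification by paths}\label{rect}

Let
\[ W=\{w:[0,1]\to C\mid w(0),w(1)\in I\}, \qquad X'=W_+. \]
By Proposition \ref{action}, $W$ is an $\M$-algebra under the pointwise
action, and we have maps of algebras
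\[ X\xleftarrow{\ r\ }X'\xrightarrow{\ \Phi\ }\Om B\ES, \qquad
   r(w)=(w(0),w(1)),\quad \Phi(w)=q\circ w. \]
The simplicial spectrum and the maps of Theorem \ref{main} are
\[ E'_\bu=E_\bu(X'), \qquad \rho=E_\bu(r), \qquad
   f'=\kappa\circ E_\bu(\Phi). \]

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 2]
Define a based map $s:X\to X'$ by letting $s(a,b)$ be the path $c_t(a)$
followed by the reverse of $c_t(b)$. Then
\[ rs=\id \qquad\text{and}\qquad \Phi s=\phi. \]
There is also a based homotopy $h_t$ from $h_0=\id$ to $h_1=sr$. The path
$h_t(w)$ follows the contraction from $w(0)$ to $c_tw(0)$, runs along $c_tw$,
and follows the contraction back to $w(1)$, these three pieces taking times
$t/2$, $1-t$ and $t/2$.

Thus $r$ is a based homotopy equivalence, and so is $\rho^i_p=E^i_p(r)$. The
maps of spectra $f'_p\circ E_p(h_t)$ form a homotopy from $f'_p$ to
$\kappa_p\circ E_p(\Phi sr)=f_p\rho_p$. They commute with the degeneracies and
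with all faces except the last, since these operators are natural for based
maps.
\end{proof}

Writing $\bar h_p$ for this homotopy, we get a strictly commutative diagram of
spectra
\begin{equation}\label{zigzag}
\vcenter{\xymatrix{
E_p\ar[d]_{f_p} & E'_p\ar[l]_{\rho_p}\ar[r]^-{t=1}\ar[d]_{f_p\rho_p}
 & E'_p\w[0,1]_+\ar[d]^{\bar h_p} & E'_p\ar[l]_-{t=0}\ar[d]^{f'_p}\\
F_p\ar@{=}[r] & F_p\ar@{=}[r] & F_p\ar@{=}[r] & F_p
}}
\end{equation}
whose horizontal maps are simplicial in $p$ and are homotopy equivalences for
all $i$ and $p$. So $f'$ is a rectification of $f$ in the sense of \cite{W}.

\subsection{Proof of the equivalence}\label{equiv}

Let $L=|\Ga M^\bu X'|$, which is $(E')^0$ with $\G$ omitted. Let
$\theta:M^pX'\to X'$ be the iterated action, and let
$\ell_p:\Ga M^pX'\to\Om B\ES$ be the map of $\Ga$-algebras which extends
$\Phi\theta$. Since $\Phi$ is a map of algebras, we have
$\ell_p\pi=\Phi\theta$ on $M^{p+1}X'$. Hence the $\ell_p$ are compatible with
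the faces and degeneracies, and define a map of $\Ga$-algebras
$\ell:L\to\Om B\ES$.

\begin{thm}\label{ell}
The map $\ell:L\to\Om B\ES$ is an equivalence.
\end{thm}

For the proof, let $\eps:X'\to I$ be the map of algebras given by
$\eps(w)=w(0)$.

\begin{lem}\label{paths}
The map $(\eps,\Phi):X'\to I\x\Om B\ES$ is a $T$-equivalence.
\end{lem}

\begin{proof}
As $T(X')\subset W$, it is enough to treat the restriction to $W$. Let
$\hat W$ be the space of paths in $\hat C$ from $I$ to $\hat I$. There is a
commutative diagram of $T$-spaces
\[\xymatrix{
I\x I\ar[d] & W\ar[l]\ar[r]^-{(\eps,\Phi)}\ar[d] & I\x\Om B\ES\ar@{=}[d]\\
I\x\hat I & \hat W\ar[l]\ar[r] & I\x\Om B\ES.
}\]
The maps pointing left take end points, and are equivalences because $C$ and
$\hat C$ are contractible. The lower right map is
$w\mapsto(w(0),\hat q\circ w)$. It is an equivalence, being a pullback of the
map $\hat C^{[0,1]}\to\hat C\x_{B\ES}B\ES^{[0,1]}$, which is a trivial
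fibration because $\hat q$ is a fibration. The left vertical map is a
$T$-equivalence by Proposition \ref{fibre} and Lemma \ref{formal}(a). Hence so
are $W\to\hat W$ and $(\eps,\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
Consider the commutative square of $\M$-algebras
\[\xymatrix@C=45pt{
|M^{\bu+1}X'|\ar[r]^-{(\eps\theta,\pi)}\ar[d]_\theta
   & I\x L\ar[d]^{\id\x\ell}\\
X'\ar[r]^-{(\eps,\Phi)} & I\x\Om B\ES.
}\]
Each $M^pX'$ has a disjoint base point, so the top map is a $T$-equivalence by
Proposition \ref{free} and Lemma \ref{formal}(b). The left and bottom maps are
$T$-equivalences by (G4) and Lemma \ref{paths}. Hence so is $\id\x\ell$. Since
$T$ is the identity on $L$ and on $\Om B\ES$, this says that
\[ \id\x\ell:I_\infty\x L\rar I_\infty\x\Om B\ES \]
is a homology isomorphism. The same is then true of its retract $\ell$.

In particular $\ell$ induces an isomorphism of monoids from $\pi_0L$ to the
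group $\pi_1B\ES$. So $\ell$ is a homology isomorphism between grouplike
monoids. Their components are simple spaces, and Whitehead's theorem shows
that $\ell$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
The structure maps of $E'$ and the map $f'$ are also defined with $\G$
omitted. This gives a commutative diagram
\[\xymatrix@C=24pt{
L\ar[r]\ar[d] & \Om|\Ga(S^1\w M^\bu X')|\ar[r]\ar[d]
  & \Om|\Ga^{\bu+1}B\ES|\ar[d]\ar[r]^-{\Om\theta}_-\simeq & \Om B\ES\\
(E')^0\ar[r]^-\simeq & \Om(E')^1\ar[r]^-{\Om(f')^1} & \Om F^1.
}\]
On $\Ga M^pX'$, the top row applies $\Phi$, then $\pi$, and then the pointwise
action $\Ga^{p+1}\Om B\ES\to\Om B\ES$. Its composite is therefore the
equivalence $\ell$. The monoid $L$ is grouplike, and
$|\Ga^{\bu+1}B\ES|\simeq B\ES$ is connected, so the first and third vertical
maps are equivalences by (G3). It follows that $\Om(f')^1$ is an equivalence.
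Both $E'$ and $F$ are $\Om$-spectra whose spaces are connected for $i\ge1$.
By induction on $i$, every $(f')^i$ is an equivalence.
\end{proof}

\end{document}
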